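\documentclass[aps,prd,amsmath,amssymb,eqsecnum]{revtex4}
\usepackage{bm}
\newcommand{\eq}{\mathrm{eq}}
\begin{document}
\title{Validity and ultimate accuracy of local equations of motion for dissipative scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A homogeneous scalar field that controls the mass of a gas of bosons is studied using the full nonlinear Boltzmann equation for elastic $\lambda\chi^4$ scattering. Lawrie argued that this system has no time-derivative expansion, while later work has obtained friction coefficients formally, at first order. We prove that the expansion exists to every order when the temperature and chemical potential are allowed to evolve, and that each truncation gives the true force on the field up to an error of the next order. For a thermal initial state, with any temperature and any field amplitude, the error bound holds for all time. We also prove that the expansion diverges, and find its exact rate of growth. In linear response at a small frequency $\Omega$, the best truncation has an error $\exp[-(1+o(1))/\Omega\tau_*]$, where $\tau_*=64\pi T/(\lambda^2\langle\chi^2\rangle)$.
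\end{abstract}
\maketitle

\section{Introduction\label{intro}}

In models of warm inflation \cite{berera} and reheating, a homogeneous scalar field is usually taken to lose energy to a plasma according to a local equation,
\begin{equation}
\ddot\phi+3H\dot\phi+\eta\dot\phi+V_{\mathrm{eff}}'=0 .
\label{local}
\end{equation}
The force that the plasma really exerts depends on the whole history of $\phi$. Lawrie \cite{lawrie1,lawrie2} asked whether (\ref{local}) emerges from the non-equilibrium dynamics in the limit of slow evolution. He reduced the field theory to kinetic equations, and concluded that their solution has no time-derivative expansion, so that $\eta$ does not exist. B\"odeker and Nienaber \cite{bn} have since calculated $\eta$ from a Boltzmann equation in which the temperature follows the field. Their calculation is a formal one at first order. Our purpose is to decide whether the actual solutions obey a local equation, for how long, and to what accuracy.

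Let $\phi$ have a potential $V(\phi)$ and a coupling $\frac12g\phi^2\chi^2$ to a real scalar field $\chi$ with self-interaction $\lambda\chi^4/4!$. The $\chi$ particles have squared mass $M=m^2=m_\chi^2+g\phi^2$, energies $\omega=(k^2+M)^{1/2}$ and isotropic occupation numbers $n(t,k)$. With $\int_k=\int d^3k/(2\pi)^3$, the equations in Minkowski spacetime are
\begin{equation}
\ddot\phi+V'(\phi)+g\phi\,\sigma=0,\qquad \sigma=\int_k\frac{n}{\omega},
\label{phieq}
\end{equation}
\begin{equation}
\epsilon\,\partial_tn=S(n;m).
\label{boltz}
\end{equation}
Here $\sigma$ is the particle contribution to $\langle\chi^2\rangle$, and
\begin{eqnarray}
S&=&\frac{\lambda^2}{32(2\pi)^5}\int d^3k_1d^3k_2d^3k_3\,
\frac{\delta(\omega_1+\omega_2-\omega_3-\omega)\,\delta(\bm k_1+\bm k_2-\bm k_3-\bm k)}{\omega\omega_1\omega_2\omega_3}\nonumber\\
&&\times\left[n_1n_2(1+n_3)(1+n)-(1+n_1)(1+n_2)n_3n\right].
\label{S}
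\end{eqnarray}
The scattering integral and the slowness parameter $\epsilon$ are those of Ref.~\cite{lawrie2}. As is usual in kinetic theory, we omit the pair amplitude $\langle a_{\bm k}a_{-\bm k}\rangle$, which is also retained there, and we use the tree-level mass. In the variables $t/\epsilon$ and $\phi/\epsilon$, the system becomes the one with $\epsilon=1$, potential $V(\epsilon\,\cdot)$ and coupling $\epsilon^2g$. Small $\epsilon$ therefore describes a light, weakly coupled field.

We make no further approximation, and prove three results.
\begin{enumerate}
\item[(i)] The force has a local expansion to every order $J$ in $\epsilon$. Every solution that starts in a fixed neighborhood of equilibrium obeys the truncated expansion with an error $\mathrm O(\epsilon^{J+1})$, after a short transient [equation (\ref{main})].
\item[(ii)] If the potential is confining and the initial state is thermal, this bound is uniform over $0\le t<\infty$, whatever the initial temperature and amplitude. The friction coefficient is finite, and is positive for $\phi\ne0$ [equation (\ref{eom})].
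\item[(iii)] The coefficient of the $j$th time derivative grows as $j!\,\tau_*^j$, with $\tau_*$ given in closed form. This fixes the decay of the memory kernel and the best accuracy of any truncation [equations (\ref{growth}), (\ref{memory}) and (\ref{best})].
\end{enumerate}

Section~\ref{review} reviews earlier approaches. Section~\ref{scatt} establishes the properties of the scattering integral that we need, and section~\ref{expansion} constructs the expansion. Results (i), (ii) and (iii) are obtained in sections~\ref{remainder}, \ref{alltime} and \ref{large} respectively. Their scope is discussed in section~\ref{discuss}.

\section{Approaches to the friction coefficient\label{review}}

The scattering integral vanishes on the uncondensed Bose-Einstein distributions
\begin{equation}
n^\eq=\left(e^{\beta\omega-\alpha}-1\right)^{-1},\qquad \beta>0,\quad\alpha<\beta m .
\label{be}
\end{equation}
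We write $W=n^\eq(1+n^\eq)$, and denote by $\mathcal H$ the Hilbert space of isotropic functions with
\begin{equation}
(X,Y)=\int_kWXY,\qquad \|X\|^2=(X,X).
\end{equation}
The linearized collision operator $L$ is defined by $S(n^\eq+WX)=-WLX+\mathrm O(X^2)$. Its diagonal part is a collision rate $\gamma(k)$, equal to twice the quasiparticle width.

\subsection{Relaxation times and sum rules}

Hosoya and Sakagami \cite{hs} in effect replaced $L$ by $\gamma$, and found $\eta=\beta g^2\phi^2(\omega^{-1},\gamma^{-1}\omega^{-1})$. Linear response calculations with resummed propagators contain the same term \cite{ms,bgr}. Lawrie \cite{lawrie2} kept the full operator. With $\beta$ fixed and $\alpha=0$, and apart from a contribution of the pair amplitude, his first-order equation is
\begin{equation}
LX={\textstyle\frac12}\beta\dot M\,\omega^{-1}.
\label{lawrieeq}
\end{equation}
Since $L$ is symmetric and annihilates $1$ and $\omega$, the source must be orthogonal to both functions. It is not, and (\ref{lawrieeq}) has no solution. This was the basis of his conclusion, which was later pursued numerically \cite{lawrie3} and for fermions \cite{mal}.

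\subsection{The Chapman-Enskog method}

The classical remedy \cite{cc} is to let the parameters of $n^\eq$ evolve, so as to absorb the components of the source along the conserved quantities. Jeon and Yaffe \cite{jy} used it for the bulk viscosity of scalar field theory, and B\"odeker \cite{bodeker} related the damping of a modulus field to that viscosity. The work closest to ours is Ref.~\cite{bn}, which applies the method to a field-dependent mass at $T\gg m$, including thermal masses and number-changing processes. Our first-order formula (\ref{eta}) is the counterpart of its result for two conserved quantities, and we claim no novelty for the form of that formula. Other treatments of local damping include Refs.~\cite{bmr,bdkm,massmod,pt}.

\subsection{Open questions}

These calculations do not bound the difference between the local equation and the nonlinear kinetic equations. There is a specific reason for caution: $\gamma(k)\to0$ at large $k$, so however slowly the field moves, there are particles that cannot follow it.

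The resulting absence of a spectral gap was seen numerically by Moore \cite{moore}. It was established for massless classical particles in Refs.~\cite{dn,rocha}, and for general classical gases with decreasing cross sections by Gavassino \cite{gav}. In relaxation-time models it leads to memory of the form $e^{-c\sqrt t}$ \cite{gav} and to a divergent gradient expansion, which has been interpreted as a breakdown of locality \cite{gms}. For the full quantum collision operator, divergence is expected \cite{spectrum}, but we know of no proof. The absence of a gap does not supply one, since the source must also be shown to excite the slow modes.

In the mathematical literature, Hilbert expansions have been justified over finite times for classical particles of fixed mass \cite{caflisch1,speck}, and global solutions of the relativistic quantum equation are known near a fixed equilibrium \cite{bjy}. Here the mass responds to the gas, the temperature may change by a large factor, and condensation must be excluded. Moreover, friction has an effect of order one only after a time of order $1/\epsilon$, so an estimate on a fixed time interval is not enough.

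\section{Properties of the scattering integral\label{scatt}}

Throughout, $(m,\beta,\alpha)$ lies in a compact subset of the region $m>0$, $\beta>0$, $\alpha<\beta m$. The letters $C$ and $c$ denote positive constants, which may change from line to line but never depend on $\epsilon$ or on time.

\subsection{Reduction to energy integrals}

We use the kinetic energy $x=\omega-m$, so that $k=[x(x+2m)]^{1/2}$ and $\int_k=(2\pi^2)^{-1}\int k\omega\,dx$. For $b>0$, let $B_b$ be the Banach space of continuous functions with finite norm
\begin{equation}
\|f\|_b=\sup_{k\ge0}e^{bk}|f| .
\end{equation}
Since $k-m\le x\le k$, the weight $e^{bx}$ gives an equivalent norm, which we use when $x$ is the independent variable.

The angular integrals in (\ref{S}) are done as in the non-relativistic case \cite{st}. They give $4\pi^2/(kk_1k_2k_3)$ times the length of the allowed range of $|\bm k+\bm k_3|$. This range is the intersection of $[\,|k_1-k_2|,k_1+k_2]$ and $[\,|k-k_3|,k+k_3]$. Because $k(x)$ is increasing and concave, the interval belonging to the pair that contains the smallest momentum $k_{\min}$ lies inside the other, and the length is $2k_{\min}$. Hence
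\begin{equation}
S=\frac{\kappa}{\omega}\int_0^\infty\!dx_3\int_0^{x+x_3}\!dx_1\,\frac{k_{\min}}{k}
\left[n_1n_2(1+n+n_3)-nn_3(1+n_1+n_2)\right],
\label{Sred}
\end{equation}
where $\kappa=\lambda^2/128\pi^3$ and $x_2=x+x_3-x_1$.

Every monomial in (\ref{Sred}) contains $n_1n_2$ or $nn_3$, and for $n\in B_b$ each of these is $\mathrm O(e^{-b(x+x_3)})$. We also have
\begin{equation}
(x+x_3)\,k_{\min}/k\le 2k_3 .
\label{kmin}
\end{equation}
It follows that $\omega S$ is a sum of bounded bilinear and trilinear maps on $B_b$, for every $b>0$. All integrals converge absolutely, so the usual symmetrization gives
\begin{equation}
\int_kS=\int_k\omega S=0 .
\label{cons}
\end{equation}

At fixed $x$, the mass enters $\omega S$ only through
\[
\frac{k_{\min}}k=\left(\frac{x_{\min}}x\right)^{1/2}\left(\frac{x_{\min}+2m}{x+2m}\right)^{1/2}.
\]
Each $m$ derivative of this factor is bounded by a constant times the factor itself. The multilinear maps are therefore smooth in $m$, in operator norm. If instead $n$ is a fixed function of $k$, then $S(n;m)$ is continuous in $m$ as an element of $B_b$, by dominated convergence and the decay of $1/\omega$. Finally, writing $n_\ell(x)=n(\ell x)$, we have the scaling relation
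\begin{equation}
S(n;m)_\ell=\ell\,S(n_\ell;m/\ell).
\label{scaling}
\end{equation}

\subsection{The linearized operator}

Let $\Xi=(1+n_1)(1+n_2)n_3n$, evaluated in equilibrium. It is symmetric under interchange of the two pairs of particles, and $\Xi\le Ce^{-\beta(x+x_3)}$. Linearization gives
\begin{equation}
LX=\frac{\kappa}{k\omega W}\int dx_3dx_1\,k_{\min}\,\Xi\,(X-X_1-X_2+X_3)=\gamma X-K_+X+K_-X .
\label{L}
\end{equation}
Here $K_+$ collects the terms in $X_1$ and $X_2$, and $K_-$ is the term in $X_3$. Thus $K_+1=2\gamma$ and $K_-1=\gamma$. Symmetrizing, we obtain
\begin{equation}
(X,LX)=\frac{\kappa}{8\pi^2}\int dx\,dx_3dx_1\,k_{\min}\,\Xi\,(X-X_1-X_2+X_3)^2 .
\label{form}
\end{equation}
This vanishes only if $X(x+u)-X(x)$ is independent of $x$ almost everywhere, that is, only if $X$ is a linear combination of $1$ and $\omega$.

The function $\omega\gamma$ is continuous and positive on $[0,\infty)$. To find its limit, put $x_1=\theta(x+x_3)$ in (\ref{L}). As $x\to\infty$ at fixed $\theta$ and $x_3$, the left side of (\ref{kmin}) tends to $k_3$ and $\Xi/W\to n^\eq_3$. Dominated convergence then gives
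\begin{equation}
c\le\omega\gamma\le C,\qquad
a\equiv\lim_{x\to\infty}\omega\gamma=\kappa\int_0^\infty dx\,k\,n^\eq=\frac{\lambda^2\sigma^\eq}{64\pi},
\label{adef}
\end{equation}
where $\sigma^\eq=\int_kn^\eq/\omega$.

Write $K_\pm X=(\kappa/k\omega W)\int I_\pm(x,x')X(x')\,dx'$. The kernels $I_\pm$ are symmetric and non-negative, and
\begin{equation}
I_+\le C\min(k,k',1)\,e^{-\beta\max(x,x')},\qquad I_-\le Ckk'e^{-\beta(x+x')}.
\label{Ibound}
\end{equation}
For the first bound, set $x_1=x'$ and integrate over $u=\min(x_2,x_3)$. Then $x+x_3=\max(x,x')+u$ and $k_{\min}\le\min(k,k',1)[1+k(u)]$. The second bound follows from (\ref{kmin}).

Two consequences will be used. First, consider $\mathcal C_\pm=\gamma^{-1/2}K_\pm\gamma^{-1/2}$ and $\mathcal C=\mathcal C_+-\mathcal C_-$. Identify $\mathcal H$ with $L^2(dx)$ by multiplying by $(k\omega W/2\pi^2)^{1/2}$. The kernels of these operators then satisfy
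\[
\mathcal C_+\le\frac{Ce^{-\beta|x-x'|/2}}{[(1+x)(1+x')]^{1/2}},\qquad
\mathcal C_-\le C(kk')^{1/2}e^{-\beta(x+x')/2},
\]
and so
\begin{equation}
\int dx\,dx'\,\mathcal C_\pm(x,x')^2e^{2b|x-x'|}<\infty\qquad(0\le b<\beta/2).
\label{HS}
\end{equation}
In particular, $\mathcal C_\pm$ are Hilbert-Schmidt operators. Hence $L=\gamma^{1/2}(1-\mathcal C)\gamma^{1/2}$ is bounded, self-adjoint and non-negative on $\mathcal H$, with null space spanned by $1$ and $\omega$.

Second, define $\mathcal Lf=WL(f/W)=\gamma(f-Af)$. By (\ref{Ibound}), the kernel of $A$ obeys
\begin{equation}
|A(x,x')|\le C\left[(1+x)^{-1}e^{-\beta\max(x-x',0)}+k'e^{-\beta x}\right].
\end{equation}
Let $w$ be any weight with $w(0)=1$ whose logarithmic derivative lies between $b$ and $b'$, where $0<b\le b'<\beta$. Then
\begin{equation}
w(x)\int dx'\,\frac{|A(x,x')|}{w(x')}\le\frac{C}{1+x},
\label{Abound}
\end{equation}
where $C$ depends on $w$ only through $b$ and $b'$. By dominated convergence, $A(x,x')e^{-bx'}$ is continuous in $(x,m,\beta,\alpha)$ as an integrable function of $x'$, and the same is true in the variables $k,k'$. Together with (\ref{Abound}) and the Arzel\`a-Ascoli theorem, this shows that $A$ is compact on $B_b$ for $0<b<\beta$.

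We need small values of $b$ because a gas that cools retains a hot tail, for which $f/W$ need not belong to $\mathcal H$. The extension of estimates from $\mathcal H$ to such larger spaces is a theme of Refs.~\cite{caflisch1,gmm}.

\subsection{Inversion\label{invert}}

We call $f$ \textit{neutral} if $\int_kf=\int_k\omega f=0$. Fix an equilibrium and $0<b<\beta$. The following property will take the place of a spectral gap:
\begin{quote}
(U) \textit{A neutral solution of $\partial_\tau r=-\mathcal Lr$ that is bounded in $B_b$ on $-\infty<\tau\le0$ vanishes identically.}
\end{quote}

To prove it, note that boundedness and $\gamma>0$ imply
\begin{equation}
r(\tau,x)=\int_{-\infty}^\tau d\tau'\,\gamma e^{-\gamma(\tau-\tau')}(Ar)(\tau',x).
\label{ancient}
\end{equation}
Choose $b'$ with $\max(b,\beta/2)<b'<\beta$, and let $w=\exp[bx+(b'-b)\min(x,\Lambda)]$. The quantity $\rho=\sup_{\tau,x}w|r|$ is finite. By (\ref{Abound}) and (\ref{ancient}), $w|r|\le\rho/2$ for $x>x_0$, where $x_0$ is independent of $\Lambda$. Hence $\rho\le e^{b'x_0}\sup|r|$. On letting $\Lambda\to\infty$, we find that $r$ is bounded in $B_{b'}$, so $X=r/W$ is bounded in $\mathcal H$. For $\tau'<\tau$,
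\[
\|X(\tau)\|^2=\left(e^{-(\tau-\tau')L}X(\tau),X(\tau')\right).
\]
Since $X(\tau)$ is orthogonal to the null space of $L$, the right side tends to zero as $\tau'\to-\infty$, by the spectral theorem. This proves (U).

Now define an operator on $B_b$ by
\begin{equation}
\mathcal Tf=\omega\left[\mathcal Lf+W\int_kf+W\omega\int_k\omega f\right].
\end{equation}
It is the sum of the invertible multiplier $\omega\gamma$ and a compact operator. Suppose that $\mathcal Tf=\omega R$ with $R$ neutral. Divide by $\omega$ and integrate against $1$ and $\omega$. By (\ref{cons}), $\mathcal Lf$ drops out. The Gram matrix of $1$ and $\omega$ in $\mathcal H$ is invertible, so $f$ is neutral and $\mathcal Lf=R$. If $R=0$, then $f=0$ by (U). The Fredholm alternative shows that $\mathcal T$ is invertible. Thus, \textit{for neutral $R$ with $\omega R\in B_b$, the equation $\mathcal Lf=R$ has exactly one neutral solution in $B_b$}, namely
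\begin{equation}
f=\mathcal T^{-1}(\omega R).
\label{inverse}
\end{equation}
At fixed $x$, the operator $\mathcal T$ depends smoothly on $(m,\beta,\alpha)$, and so does its inverse.

\section{The time-derivative expansion\label{expansion}}

It costs nothing to replace (\ref{phieq}) by a finite system
\begin{equation}
\dot y=F_0(y)+\sigma F_1(y),\qquad M=M(y)>0,\qquad F_1\cdot\nabla M=0,
\label{general}
\end{equation}
where $F_0$, $F_1$ and $M$ are smooth. Then $\dot M=F_0\cdot\nabla M$ is a function of $y$. Equation (\ref{phieq}) is the case $y=(\phi,\dot\phi)$, and a prescribed mass is the case $y=t$.

The densities $N=\int_kn$ and $E=\int_k\omega n$ satisfy $\dot N=0$ and $\dot E=\frac12\dot M\sigma$. For the distributions (\ref{be}), the map $(\alpha,-\beta)\mapsto(N,E)$ is the gradient of $-\int_k\ln(1-e^{\alpha-\beta\omega})$, which has a positive Hessian on a convex domain. It is therefore a diffeomorphism onto its image. Let $\mathcal U$ be the open set of points $z=(y,N,E)$ obtained in this way. For a state with $z\in\mathcal U$, we \textit{define} $\alpha$ and $\beta$ by requiring $n-n^\eq$ to be neutral. With $\Delta=\sigma-\sigma^\eq(z)$, the exact equations for $z$ are
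\begin{equation}
\dot z=Z_0(z)+\Delta\,Z_1(z),
\label{zeq}
\end{equation}
where $Z_0=(F_0+\sigma^\eq F_1,\,0,\,\frac12\dot M\sigma^\eq)$ and $Z_1=(F_1,\,0,\,\frac12\dot M)$. All the memory resides in $\Delta$.

Let $D_i=Z_i\cdot\partial_z$, with the derivative taken at fixed $k$. We seek $n=\sum_j\epsilon^jf_j(z)$, with $f_0=n^\eq$ and all other $f_j$ neutral, and put $\Delta_j=\int_kf_j/\omega$ for $j\ge1$. Write $S(n^\eq+f)=-\mathcal Lf+Q(f)$, and let $Q_j$ be the coefficient of $\epsilon^j$ in $Q(\sum_{i\ge1}\epsilon^if_i)$. It involves only $f_0,\dots,f_{j-1}$. The Boltzmann equation becomes $\epsilon(D_0+\Delta D_1)n=S$, or
\begin{equation}
\mathcal Lf_j=R_j\equiv Q_j-D_0f_{j-1}-\sum_{i=1}^{j-1}\Delta_iD_1f_{j-1-i}.
\label{recursion}
\end{equation}
We must check that $R_j$ is neutral, and that the derivatives in it exist.

For neutrality, differentiate $\int_kf_i=N\delta_{i0}$ and $\int_k\omega f_i=E\delta_{i0}$, using $D_0\omega=\dot M/2\omega$ and $D_1\omega=0$. This gives $\int_kD_0f_i=\int_kD_1f_i=0$ and
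\begin{equation}
\int_k\omega D_0f_0=0,\qquad
\int_k\omega D_0f_i=-{\textstyle\frac12}\dot M\Delta_i\quad(i\ge1),\qquad
\int_k\omega D_1f_i={\textstyle\frac12}\dot M\delta_{i0}.
\end{equation}
Also, $Q_j$ is neutral by (\ref{cons}). Hence $R_1$ is neutral, and for $j\ge2$ the two contributions $\pm\frac12\dot M\Delta_{j-1}$ to $\int_k\omega R_j$ cancel. The sum rules hold at every order.

Differentiability needs more care. Our operators are smooth at fixed $x$, whereas
\begin{equation}
\partial_z\big|_k=\partial_z\big|_x-(\partial_zm)\,\omega^{-1}x\partial_x .
\label{chain}
\end{equation}
The scaling relation supplies the missing derivative. Call $f(z,x)$ \textit{regular} if, for every $z_0\in\mathcal U$ and $0<b<\beta(z_0)$, the map $(z,\ell)\mapsto f(z,\ell\,\cdot)$ is infinitely differentiable from a neighborhood of $(z_0,1)$ into $B_b$. The function $n^\eq$ is regular, and regularity is preserved by the following operations.
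\begin{itemize}
\item Multiplication by smooth functions of $z$ and by $\omega^{\pm1}$. Powers of $x$ are harmless, because $b$ can always be increased slightly.
\item Application of $D_0$ or $D_1$. This follows from (\ref{chain}), since $(x\partial_xf)_\ell=\ell\partial_\ell f_\ell$.
\item Application of the multilinear maps in $S$. This follows from (\ref{scaling}) and their smoothness in $m$.
\item Solution of $\mathcal Lf=R$ for neutral $f$ and $R$. By (\ref{scaling}), $f_\ell$ is the neutral solution for the parameters $(m/\ell,\ell\beta,\alpha)$ and the source $R_\ell/\ell$, so (\ref{inverse}) shows that it is smooth in $(z,\ell)$.
\end{itemize}
By induction, \textit{the recursion (\ref{recursion}) has a unique regular, neutral solution at every order}, and each $\Delta_j$ is a smooth function on $\mathcal U$.

At first order, $D_0n^\eq=-W(\beta\dot M/2\omega+\omega D_0\beta-D_0\alpha)$. Since this is neutral, it equals $-\frac12\beta\dot MWq$, where
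\begin{equation}
q=\omega^{-1}-q_0+q_1\omega
\label{q}
\end{equation}
is the part of $\omega^{-1}$ orthogonal to $1$ and $\omega$. Thus $q$ replaces $\omega^{-1}$ in (\ref{lawrieeq}). In the probability measure proportional to $Wd^3k$, we have $q_1=-\mathrm{Cov}(\omega^{-1},\omega)/\mathrm{Var}(\omega)>0$. Define
\begin{equation}
\mu_j=(q,L^{-j}q).
\end{equation}
These numbers are finite, by repeated use of (\ref{inverse}) with $b>\beta/2$. They are positive because $q\ne0$. We obtain
\begin{equation}
f_1={\textstyle\frac12}\beta\dot M\,WL^{-1}q,\qquad\Delta_1={\textstyle\frac12}\beta\mu_1\dot M .
\label{first}
\end{equation}

\section{Control of the remainder\label{remainder}}

Let $\mathcal Z\subset\mathcal U$ be compact, and fix $0<b<\min_{\mathcal Z}\beta$. We use the fast time $\tau=t/\epsilon$, and take all time derivatives at fixed $k$.

\subsection{A linear estimate}

Let $z(\tau)$, $0\le\tau\le\tau_1$, be a path in $\mathcal Z$. Let $r$ be continuously differentiable in $B_b$, neutral at each time, and a solution of
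\begin{equation}
\partial_\tau r+\mathcal L_{z(\tau)}r=h/\omega .
\label{lin}
\end{equation}
We claim that \textit{there are constants $\epsilon_1$ and $C$, independent of the path and of $\tau_1$, such that $|dz/d\tau|\le\epsilon_1$ implies}
\begin{equation}
\sup_\tau\|r\|_b\le C\Big(\|r(0)\|_b+\sup_\tau\|h\|_b\Big).
\label{linest}
\end{equation}

Suppose not. Then there are paths $z_i$ with $\sup|dz_i/d\tau|\to0$, and solutions with $\sup\|r_i\|_b=1$ but $\|r_i(0)\|_b+\sup\|h_i\|_b\to0$. Put $p_i=A_{z_i(\tau)}r_i$. Since $\omega\gamma\ge c$, integration of (\ref{lin}) gives
\begin{equation}
r_i(\tau,k)=\int_0^\tau d\tau'\,\gamma_i(\tau',k)\,e^{-\int_{\tau'}^\tau\gamma_i}\,p_i(\tau',k)+o(1),
\label{duhamel}
\end{equation}
where the last term tends to zero in $B_b$, uniformly in $\tau$. The factor multiplying $p_i$ has integral at most one. There are therefore points $(\tau^{(i)},k^{(i)})$ at which $e^{bk}|p_i|\ge\frac12$. By (\ref{Abound}), the $k^{(i)}$ are bounded. Also $\tau^{(i)}\to\infty$, because $\mathcal L$ is bounded and Gronwall's inequality gives $r_i\to0$ on bounded time intervals.

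Shift the origin of time to $\tau^{(i)}$. Along a subsequence, $z_i(\tau)$ converges locally uniformly to a constant. The derivatives $\partial_\tau r_i$ are bounded in $B_b$, so the continuity of the kernel $A$ makes the $p_i$ equicontinuous on compact sets of $(\tau,k)$. A further subsequence converges locally uniformly on $\tau\le0$, $k\ge0$ to a function $p\not\equiv0$. By (\ref{duhamel}), $r_i$ converges pointwise to
\[
r=\int_{-\infty}^\tau d\tau'\,\gamma e^{-\gamma(\tau-\tau')}p(\tau'),\qquad\|r\|_b\le1 .
\]
Dominated convergence shows that $r$ is neutral and that $p=Ar$. Thus $\partial_\tau r=-\mathcal Lr$, and (U) gives $r=0$. This contradicts $p\not\equiv0$ and proves (\ref{linest}).

\subsection{The nonlinear equations}

Equations (\ref{boltz}) and (\ref{general}) have local solutions for $n(0)\in B_b$. Indeed, for a given continuous path $y(t)$, (\ref{boltz}) is an ordinary differential equation in $B_b$, locally Lipschitz in $n$ and continuous in $m$. Its solution depends continuously on the path. Inserting it in the integrated form of (\ref{general}) gives, for short times, a continuous compact map of a ball of paths into itself, and Schauder's theorem provides a fixed point. A solution can be continued while $n$ and $y$ remain bounded. It stays non-negative if $n(0)\ge0$, since $S$ is a non-negative gain term minus $n$ times a bounded rate. We do not need uniqueness, because our estimates apply to every solution.

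Fix $J\ge1$, and put
\[
f^{(J)}=\sum_{j=1}^J\epsilon^jf_j,\qquad n^{(J)}=n^\eq+f^{(J)},\qquad\Delta^{(J)}=\sum_{j=1}^J\epsilon^j\Delta_j .
\]
We evaluate these on the \textit{exact} trajectory $z(t)$. The remainder $r=n-n^{(J)}$ is then exactly neutral, which is what prevents errors from accumulating. It satisfies (\ref{lin}) with
\begin{equation}
\frac h\omega=Q(f^{(J)}+r)-Q(f^{(J)})-\epsilon\,D_1n^{(J)}\int_k\frac r\omega
+\left[S(n^{(J)})-\epsilon(D_0+\Delta^{(J)}D_1)n^{(J)}\right].
\end{equation}
The square bracket is a polynomial in $\epsilon$ with regular coefficients, and by (\ref{recursion}) it starts at order $\epsilon^{J+1}$. As long as $z\in\mathcal Z$ and $\|r\|_b\le1$, we therefore have $|dz/d\tau|\le C\epsilon$ and
\begin{equation}
\|h\|_{b'}\le C\left[(\epsilon+\|r\|_b)\|r\|_{b'}+\epsilon^{J+1}\right],\qquad b'=b,\ b/2 .
\label{hbound}
\end{equation}

Let $\delta=\|n(0)-n^\eq(z(0))\|_b$, and let $\rho$ be the supremum of $\|r\|_b$ up to the current time. Equations (\ref{linest}) and (\ref{hbound}) give $\rho\le C(\delta+\epsilon)+C(\epsilon+\rho)\rho$. Since $\rho$ is continuous and initially at most $\delta+C\epsilon$, it follows for small $\delta$ and $\epsilon$ that
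\begin{equation}
\|r\|_b\le C(\delta+\epsilon)
\label{stable}
\end{equation}
for as long as $z\in\mathcal Z$.

It remains to show that the initial state is forgotten. We split the momenta into two ranges, as is customary for soft potentials \cite{caflisch2}. Fix $\tau_1\ge1$. Separating $k\le\sqrt{\tau_1}$ from $k>\sqrt{\tau_1}$ gives
\[
\|\omega r\|_{b/2}\le C\sqrt{\tau_1}\,\|r\|_{b/2}+Ce^{-b\sqrt{\tau_1}/4}\|r\|_b .
\]
Let $\vartheta=c_1/\sqrt{\tau_1}$, with $c_1\le1$. The function $e^{\vartheta\tau}r$ satisfies (\ref{lin}) with $h$ replaced by $e^{\vartheta\tau}(h+\vartheta\omega r)$. We apply (\ref{linest}) to it in $B_{b/2}$. For $\tilde\rho=\sup_{\tau\le\tau_1}e^{\vartheta\tau}\|r\|_{b/2}$, the result is
\[
\tilde\rho\le C(\delta+\epsilon)+C(\delta+\epsilon+c_1)\tilde\rho
+Ce^{\vartheta\tau_1}\left[\epsilon^{J+1}+(\delta+\epsilon)e^{-b\sqrt{\tau_1}/4}\right].
\]
For small $\delta$, $\epsilon$ and $c_1$, the term in $\tilde\rho$ is absorbed on the left. Multiplication by $e^{-\vartheta\tau_1}=e^{-c_1\sqrt{\tau_1}}$ then bounds $\|r(\tau_1)\|_{b/2}$. Times $\tau_1<1$ are covered by (\ref{stable}). We have proved the first of our results.

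\textit{For every compact $\mathcal Z\subset\mathcal U$, every $0<b<\min_{\mathcal Z}\beta$ and every $J\ge1$, there are positive constants $\epsilon_0$, $\delta_0$, $C$ and $c$ with the following property. If $\epsilon\le\epsilon_0$, $z(0)\in\mathcal Z$ and $\delta\le\delta_0$, then every solution of (\ref{boltz}) and (\ref{general}) continues for as long as $z(t)\in\mathcal Z$, and satisfies}
\begin{equation}
\Big\|n-\sum_{j=0}^J\epsilon^jf_j(z)\Big\|_{b/2}
+\Big|\sigma-\sigma^\eq(z)-\sum_{j=1}^J\epsilon^j\Delta_j(z)\Big|
\le C\left[\epsilon^{J+1}+(\delta+\epsilon)e^{-c\sqrt{t/\epsilon}}\right].
\label{main}
\end{equation}

After a time of order $\epsilon\ln^2\epsilon$, then, the exact trajectory obeys the closed local system $\dot z=Z_0+\Delta^{(J)}Z_1$ up to an error $\mathrm O(\epsilon^{J+1})$. By Gronwall's inequality, a solution of that system, started on the exact trajectory at any later time, follows it to the same accuracy over an interval of fixed length.

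\section{Friction over unlimited times\label{alltime}}

We return to (\ref{phieq}), with $m_\chi>0$, $g>0$ and a smooth potential such that $V\to\infty$ as $|\phi|\to\infty$. Let $\phi(0)$ and $\dot\phi(0)$ be arbitrary, and let $n(0)$ be thermal, with $\alpha=0$ and any temperature. A chemical potential develops as the mass changes, and we must show that it cannot drive the gas to condensation.

The entropy density is $s[n]=\int_k[(1+n)\ln(1+n)-n\ln n]$. On any bounded interval of existence, $n(t)\ge e^{-Ct/\epsilon}n(0)$, so $\ln(1+1/n)$ grows at most linearly in $k$. This justifies the usual proof of the $H$ theorem. By concavity, $n^\eq$ has the greatest entropy for given $N$ and $E$, and hence $s^\eq(z(t))\ge s[n(t)]\ge s[n(0)]$. The total energy $\mathcal E=\frac12\dot\phi^2+V+E$ is conserved. While $z$ is in $\mathcal U$, it therefore lies in the $\epsilon$-independent set
\begin{equation}
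\mathcal Z=\{z\in\mathcal U:\ N=N(0),\ \ \mathcal E=\mathcal E(0),\ \ s^\eq(z)\ge s[n(0)]\}.
\end{equation}

We now show that $\mathcal Z$ is compact. Energy conservation bounds $\phi$, $\dot\phi$, $E$ and $m$. It remains to confine $\beta$ and $\xi=\beta m-\alpha$ to compact subsets of $(0,\infty)$. We use Chebyshev's inequality in the following form: multiplying a weight by an increasing function raises the mean of any increasing function.

The distribution of particles in $u=\beta x$ is proportional to
\[
\frac{\varrho(u)}{e^{u+\xi}-1},\qquad\varrho(u)=[u(u+2\beta m)]^{1/2}(u+\beta m).
\]
Its ratio to $u^{1/2}/(e^u-1)$ is increasing, so the mean of $u$ exceeds a positive numerical constant. Thus $E/N\ge c/\beta$, and $\beta$ is bounded below. Given this, $N$ would tend to zero if either $\beta$ or $\xi$ tended to infinity, so both are bounded above.

To keep $\xi$ away from zero, consider the entropy per particle, which is continuous up to $\xi=0$. When $n=(e^u-1)^{-1}$, it is the mean of $[(1+n)\ln(1+n)-n\ln n]/n$, an increasing function of $u$. At $\xi=0$, the ratio $\varrho(u)/u^2$ is decreasing. The mean is therefore no larger than that for the density of states $u^2$, which is the black-body value $4\zeta(4)/\zeta(3)$. For the initial state, we use $u=\beta\omega$ instead. The density of states divided by $u^2$ is then $(1-\beta^2m^2/u^2)^{1/2}$ for $u>\beta m$ and zero otherwise, which is increasing and not constant. Consequently, for any masses and temperatures on the two sides,
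\begin{equation}
\left.\frac sN\right|_{\alpha=\beta m}\le\frac{4\zeta(4)}{\zeta(3)}<\left.\frac sN\right|_{\alpha=0}.
\end{equation}
It follows that $\xi$ is bounded away from zero on $\mathcal Z$, and $\mathcal Z$ is compact.

The trajectory can never leave $\mathcal U$, and (\ref{main}) applies with $\delta=0$. This is our second result. \textit{For a thermal initial state and sufficiently small $\epsilon$, every solution exists for all $t\ge0$, does not condense, and obeys (\ref{main}) for all $t\ge0$. In particular,}
\begin{equation}
\left|\ddot\phi+\eta\dot\phi+V'(\phi)+g\phi\,\sigma^\eq\right|\le C\left(\epsilon^2+\epsilon\,e^{-c\sqrt{t/\epsilon}}\right),
\label{eom}
\end{equation}
\textit{where, by (\ref{first}),}
\begin{equation}
\eta=\epsilon\,\beta g^2\phi^2\,(q,L^{-1}q),\qquad0<(q,L^{-1}q)<\infty .
\label{eta}
\end{equation}
The conserved quantities $N$ and $\mathcal E$ determine $\alpha$ and $\beta$ in terms of $\phi$ and $\dot\phi$, so this is a closed equation for $\phi$.

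Because the bound is uniform in time, it also shows that the damping takes place. The thermodynamic identity $ds^\eq=\beta\,dE-\alpha\,dN-\frac12\beta\sigma^\eq dM$ gives $\dot s^\eq=\beta g\phi\dot\phi\,\Delta$. This equals $\beta\eta\dot\phi^2$, up to an error of the size shown in (\ref{eom}). Since $s^\eq$ is bounded on $\mathcal Z$, integration yields
\begin{equation}
\frac1t\int_0^t\phi^2\dot\phi^2\,dt'\le C\left(\epsilon+\frac1{\epsilon t}\right).
\end{equation}

\section{Large orders and memory\label{large}}

We now ask how much can be gained by increasing $J$. For a prescribed mass, the terms $Q_j$ and $\Delta_iD_1f_{j-1-i}$ in (\ref{recursion}) are at least quadratic in time derivatives of $M$. Hence
\begin{equation}
\Delta_j={\textstyle\frac12}\beta(-1)^{j-1}\mu_j\frac{d^jM}{dt^j}+\hbox{products of lower derivatives}.
\end{equation}
These terms are the expansion of the linear response about a fixed equilibrium, which obeys $\epsilon\partial_tX+LX=\frac12\epsilon\beta\dot Mq$. Its solution gives
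\begin{equation}
\Delta(t)=\frac\beta2\int_{-\infty}^tdt'\,\mathcal K\!\left(\frac{t-t'}\epsilon\right)\dot M(t'),\qquad\mathcal K(\tau)=(q,e^{-\tau L}q).
\end{equation}
The memory kernel $\mathcal K$ is positive and decreasing, and the spectral theorem gives
\begin{equation}
\mu_j=\frac1{(j-1)!}\int_0^\infty d\tau\,\tau^{j-1}\mathcal K(\tau).
\label{moments}
\end{equation}
In this section the equilibrium is fixed, and the constants do not depend on $j$.

\subsection{Upper bound}

We use an exponential weight, in the manner of Agmon \cite{agmon}. Choose $0<b<\beta/2$ and $0<a'<a$. With $x_\tau=(a'\tau/b)^{1/2}$, define
\begin{equation}
\psi(\tau,x)=\begin{cases}2(ba'\tau)^{1/2},&x\le x_\tau,\\ bx+a'\tau/x,&x>x_\tau .\end{cases}
\end{equation}
Then $0\le\partial_x\psi\le b$ and $\partial_\tau\psi=a'/\max(x,x_\tau)$. By (\ref{HS}), $e^{bx}Le^{-bx}$ is bounded, so $Y=e^\psi e^{-\tau L}q$ belongs to $\mathcal H$. In terms of $v=\gamma^{1/2}Y$,
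\begin{equation}
\frac12\frac d{d\tau}\|Y\|^2=(v,\gamma^{-1}\partial_\tau\psi\,v)-\|v\|^2+(v,e^\psi\mathcal Ce^{-\psi}v),
\label{energy}
\end{equation}
and the conservation laws read
\begin{equation}
\left(v,\gamma^{-1/2}e^{\psi(\tau,0)-\psi}\omega^l\right)=0,\qquad l=0,1 .
\label{vconstraint}
\end{equation}

The right side of (\ref{energy}) is non-positive for all large $\tau$. To see this, suppose that it is positive along a sequence $\tau\to\infty$. Normalize the corresponding functions $v$ to unit norm, and extract a weak limit $\bar v$. By (\ref{HS}) and dominated convergence, $e^\psi\mathcal Ce^{-\psi}\to\mathcal C$ in Hilbert-Schmidt norm, so the last term tends to $(\bar v,\mathcal C\bar v)$. The multiplier $\gamma^{-1}\partial_\tau\psi$ tends to zero uniformly on bounded intervals of $x$. By (\ref{adef}), it is at most some $\theta<1$ at large $x$. The upper limit of the first term is therefore at most $\theta(1-\|\bar v\|^2)$, and we obtain
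\[
(1-\theta)(1-\|\bar v\|^2)+(\bar v,(1-\mathcal C)\bar v)\le0 .
\]
The second term is the integral (\ref{form}) with $X=\gamma^{-1/2}\bar v$, so both terms are non-negative. Hence $\|\bar v\|=1$, and $\gamma^{-1/2}\bar v$ is a combination of $1$ and $\omega$. But the limit of (\ref{vconstraint}) says that this combination is orthogonal to $1$ and $\omega$, so it vanishes. This is a contradiction.

Thus $\|Y\|$ is bounded, and $\|e^{-\tau L}q\|\le Ce^{-2(ba'\tau)^{1/2}}$. Since $\mathcal K(\tau)=\|e^{-\tau L/2}q\|^2$, and $2ba'$ can be any positive number $p<\beta a$, we find
\begin{equation}
\mathcal K(\tau)\le C_p\,e^{-2\sqrt{p\tau}},\qquad
\mu_j\le C_p\frac{(2j)!}{j!\,(4p)^j}\le C_p\frac{j!}{p^j}\qquad(0<p<\beta a).
\label{upper}
\end{equation}

\subsection{Lower bound}

We must show that cancellations between the gain and loss terms cannot reduce this growth. The argument rests on the sign $q_1>0$ in (\ref{q}).

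Let $K_\Lambda$ be the restriction of $K_+$ to $x,x'>\Lambda$. For large $\Lambda$, the corresponding restriction of $\mathcal C_+$ has norm less than one, by (\ref{HS}). On functions of $x>\Lambda$, define
\begin{equation}
G=(\gamma-K_\Lambda)^{-1}=\sum_{l=0}^\infty(\gamma^{-1}K_\Lambda)^l\gamma^{-1}.
\label{G}
\end{equation}
This operator is symmetric and preserves positivity. The series for $GX$ converges absolutely almost everywhere when $\gamma^{-1/2}X\in\mathcal H$. For general $X\ge0$, we understand it as a sum of non-negative terms.

We first bound $G\gamma$. From $Lx=0$ and (\ref{Ibound}), we have $(\gamma-K_+)x=-K_-x\ge-C_1\gamma$ for some $C_1$. We also have $(\gamma-K_+)1=-\gamma$. The function $w=x-C_1-1$ therefore satisfies $(\gamma-K_+)w\ge\gamma$. It is negative only on a fixed bounded interval, whose contribution to $K_+w$ is $\mathrm O(\gamma/k)$ by (\ref{Ibound}). For sufficiently large $\Lambda$, it follows that $w>0$ and $(\gamma-K_\Lambda)w\ge\gamma/2$ on $x>\Lambda$. Iteration of $w\ge\frac12+\gamma^{-1}K_\Lambda w$ gives
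\begin{equation}
G\gamma\le2w\le2x .
\label{super}
\end{equation}
We now fix $\Lambda\ge1$, large enough that also $q\ge\frac12q_1x$ for $x>\Lambda$.

Let $X_j=L^{-j}q$ and $d_j=\|X_j\|$, so that $d_j^2=\mu_{2j}$. For $x>\Lambda$, the equation $LX_j=X_{j-1}$ reads
\[
(\gamma-K_\Lambda)X_j=X_{j-1}+e_j,\qquad e_j=K_+(1_{x<\Lambda}X_j)-K_-X_j .
\]
By (\ref{Ibound}) and the Cauchy-Schwarz inequality, $|e_j|\le Cd_j\gamma$. Moreover, $\gamma^{-1/2}X_{j-1}=(1-\mathcal C)\gamma^{1/2}X_j$ belongs to $\mathcal H$. We may therefore apply $G$, and (\ref{super}) gives
\begin{equation}
GX_{j-1}\le X_j+C_2d_jx ,
\label{step}
\end{equation}
with a constant $C_2$ independent of $j$.

Define $U_j=G^jx$ for $x>\Lambda$, and $U_j=0$ elsewhere. Then, on $x>\Lambda$,
\begin{equation}
{\textstyle\frac12}q_1U_j\le X_j+C_2\sum_{i=1}^jd_iU_{j-i}.
\label{pointwise}
\end{equation}
This holds for $j=0$ by the choice of $\Lambda$. Each later case follows by applying $G$ to the preceding one and using (\ref{step}). The same induction shows that $u_j=\|U_j\|$ is finite. Taking norms gives
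\begin{equation}
u_j\le C\sum_{i=1}^jd_iu_{j-i}.
\label{convolution}
\end{equation}

Sums of this kind are dominated by their end terms when the sequences grow factorially \cite{bender}. Here we can see this directly. The symmetry of $G$ gives $u_j^2=(U_{j-1},U_{j+1})\le u_{j-1}u_{j+1}$, so $u_j$ is logarithmically convex. The same holds for $d_j$. The largest of the terms with $2\le i\le j$ is therefore the first or the last, and
\begin{equation}
u_j\le C\left(d_1u_{j-1}+jd_2u_{j-2}+jd_ju_0\right).
\label{ends}
\end{equation}
On keeping only the first term of (\ref{G}), we have $U_j\ge x\gamma^{-j}$. For any $a''>a$, the bound $\gamma\le a''/x$ holds beyond some $\Lambda'\ge\Lambda$. Thus, for large $j$,
\begin{equation}
u_j^2\ge c\int_{\Lambda'}^\infty dx\left(\frac x{a''}\right)^{2j}e^{-\beta x}\ge c\,\frac{(2j)!}{(\beta a'')^{2j}} .
\end{equation}
Logarithmic convexity now implies $u_j/u_{j-1}\ge(u_j/u_0)^{1/j}\ge cj$. The first two terms on the right of (\ref{ends}) are consequently $\mathrm O(u_j/j)$. Hence $d_j\ge cu_j/j$ for large $j$, which gives
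\begin{equation}
\mu_{2j}\ge\frac c{j^2}\,\frac{(2j)!}{(\beta a'')^{2j}} .
\label{lower}
\end{equation}
For odd orders, we use $\mu_{2j+1}\ge\mu_{2j}^2/\mu_{2j-1}$ together with (\ref{upper}).

\subsection{The best truncation}

On letting $p\to\beta a$ and $a''\to a$, the two bounds meet. \textit{For every $m>0$, every temperature and every $\alpha<\beta m$, the time-derivative expansion diverges, with}
\begin{equation}
\lim_{j\to\infty}\left(\frac{\mu_j}{j!}\right)^{1/j}=\tau_*\equiv\frac1{\beta a}=\frac{64\pi T}{\lambda^2\sigma^\eq}.
\label{growth}
\end{equation}
For $\alpha=0$ and $m/T\to0$, we have $\sigma^\eq\to T^2/12$ and $\tau_*\to768\pi/\lambda^2T$.

The decay of the memory follows. Put $\tau=j^2\tau_*u^2$ in (\ref{moments}). By (\ref{growth}), the integral equals $(j^2\tau_*)^je^{-2j+o(j)}$. By (\ref{upper}), for every $\theta<1$,
\[
\tau^j\mathcal K(\tau)\le C_\theta\,(j^2\tau_*)^je^{2j(\ln u-\theta u)}.
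\]
The function $\ln u-u$ has a strict maximum of $-1$ at $u=1$. For any small $\delta>0$, taking $\theta$ close to one shows that the region $|u-1|>\delta$ contributes an exponentially small fraction of the integral. Since $\mathcal K$ decreases, the remaining region gives $\mathcal K(j^2\tau_*(1-\delta)^2)\ge(1+\delta)^{-2j}e^{-2j+o(j)}$. Combining this with (\ref{upper}) and letting $\delta\to0$, we find
\begin{equation}
\mathcal K(\tau)=\exp\left[-(2+o(1))\sqrt{\tau/\tau_*}\right],\qquad\tau\to\infty .
\label{memory}
\end{equation}

Finally, let $\dot M$ be proportional to $e^{-i\Omega t}$, and write $\varpi=\epsilon\Omega>0$. The exact linear response is $\Delta=\frac12\epsilon\beta\dot M\,(q,(L-i\varpi)^{-1}q)$. Apart from the prefactor, the error of the local approximation of order $J$ is
\begin{equation}
\mathcal R_J=(q,(L-i\varpi)^{-1}q)-\sum_{j=1}^J(i\varpi)^{j-1}\mu_j
=(i\varpi)^J(q,L^{-J}(L-i\varpi)^{-1}q).
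\end{equation}
For $l>0$, the modulus of $(l-i\varpi)^{-1}$ is at most $1/l$, and the sum of its real and imaginary parts is at least $1/(l+\varpi)$. The spectral theorem then gives
\begin{equation}
\frac{\varpi^J\mu_J}{\sqrt2\,(\|L\|+\varpi)}\le|\mathcal R_J|\le\varpi^J\mu_{J+1}.
\end{equation}
By Stirling's formula, $\min_JJ!\,u^J=e^{-(1+o(1))/u}$ as $u\to0$. With (\ref{growth}), we conclude that \textit{the smallest error of any truncation is}
\begin{equation}
\min_J|\mathcal R_J|=\exp\left[-\frac{1+o(1)}{\epsilon\Omega\tau_*}\right],\qquad\epsilon\Omega\to0 .
\label{best}
\end{equation}
This accuracy is reached for $J\simeq1/\epsilon\Omega\tau_*$.

\section{Discussion\label{discuss}}

The sum rules identified by Lawrie exclude an expansion about an equilibrium of fixed temperature and chemical potential. They do not exclude a local equation of motion. For the scattering integral that he derived, we have shown that such an equation exists at every order and describes the actual nonlinear solutions, with an error that does not grow in time. This goes beyond the first-order formal calculation of Ref.~\cite{bn}, and holds for any ratio of mass to temperature. It does not conflict with the numerical failure of the overdamped approximation in Ref.~\cite{lawrie3}, where the initial relaxation time exceeded the duration of the run.

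Some non-locality does remain, as relaxation-time models suggest \cite{gav,gms}, and (\ref{best}) gives its size for the full collision operator. The exponent has a simple interpretation. At $\epsilon=1$, particles with energies above $a/\Omega$ collide less often than the mass oscillates. Their Boltzmann factor is $e^{-\beta a/\Omega}=e^{-1/\Omega\tau_*}$.

The estimate (\ref{main}) also covers a spatially flat Robertson-Walker spacetime with a prescribed smooth scale factor, if $\chi$ is conformally coupled. In conformal time, $M$ is multiplied by the square of the scale factor, and (\ref{general}) holds with $y=(\phi,\dot\phi,t)$. By (\ref{first}), the same number $\mu_1$ then governs both friction and the dissipative response to expansion. The estimate holds while $z$ stays in a compact subset of $\mathcal U$. The confinement argument of section~\ref{alltime} uses energy conservation and applies only in flat spacetime.

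Our results have two limitations. First, they are theorems about the kinetic equations (\ref{phieq})--(\ref{S}), whose derivation from field theory we have taken as given. These equations omit the pair amplitude, the thermal correction to the mass and number-changing processes. The last of these are of higher order in $\lambda$, but they dominate the friction when the motion is slower than their rate \cite{bn}, and we have not proved error bounds in that regime. Second, the constant in (\ref{linest}) comes from a compactness argument, so we have no numerical value for $\epsilon_0$. The formulas for $\eta$ and $\tau_*$ do not depend on that constant.

\begin{thebibliography}{99}
\bibitem{berera} A. Berera, Phys. Rev. Lett. \textbf{75}, 3218 (1995).
\bibitem{lawrie1} I. D. Lawrie, \textit{Friction in inflaton equations of motion}, hep-ph/0204184.
\bibitem{lawrie2} I. D. Lawrie, \textit{Dissipation in equations of motion of scalar fields}, hep-ph/0209345.
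\bibitem{bn} D. B\"odeker and J. Nienaber, \textit{Scalar field damping at high temperatures}, arXiv:2205.14166.
\bibitem{hs} A. Hosoya and M. Sakagami, Phys. Rev. D \textbf{29}, 2228 (1984).
\bibitem{ms} M. Morikawa and M. Sasaki, Phys. Lett. B \textbf{165}, 59 (1985).
\bibitem{bgr} A. Berera, M. Gleiser and R. O. Ramos, Phys. Rev. D \textbf{58}, 123508 (1998).
\bibitem{lawrie3} I. D. Lawrie, \textit{Numerical investigation of friction in inflaton equations of motion}, hep-ph/0411130.
\bibitem{mal} J. Moreno Almeida and I. D. Lawrie, arXiv:0711.3713.
\bibitem{cc} S. Chapman and T. G. Cowling, \textit{The Mathematical Theory of Non-uniform Gases} (Cambridge University Press, 1970).
\bibitem{jy} S. Jeon, Phys. Rev. D \textbf{52}, 3591 (1995); S. Jeon and L. G. Yaffe, Phys. Rev. D \textbf{53}, 5799 (1996).
\bibitem{bodeker} D. B\"odeker, JCAP \textbf{0606}, 027 (2006).
\bibitem{bmr} A. Berera, I. G. Moss and R. O. Ramos, arXiv:0706.2793.
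\bibitem{bdkm} G. Buldgen, M. Drewes, J. U Kang and U. R. Mun, arXiv:1912.02772.
\bibitem{massmod} \textit{Thermal damping of mass-modulating scalars}, arXiv:2512.05188.
\bibitem{pt} \textit{Scalar damping in cosmological phase transitions}, arXiv:2512.16663.
\bibitem{moore} G. D. Moore, arXiv:1803.00736.
\bibitem{dn} G. S. Denicol and J. Noronha, arXiv:2209.10370.
\bibitem{rocha} G. S. Rocha, I. Danhoni, K. Ingles, G. S. Denicol and J. Noronha, arXiv:2404.04679.
\bibitem{gav} L. Gavassino, \textit{Gapless non-hydrodynamic modes in relativistic kinetic theory}, arXiv:2404.12327.
\bibitem{gms} L. Gavassino, S. Mitra and R. Singh, \textit{Hydrodynamics without a relaxation gap: memory effects, nonlocality, and superdiffusion}, arXiv:2606.01805; see also L. Gavassino, arXiv:2402.19343.
\bibitem{spectrum} \textit{Hydrodynamics for weakly coupled non-abelian gauge theories -- Spectrum of the collision operator, dispersion relation \& non-hydrodynamic modes}, arXiv:2612.15192.
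\bibitem{caflisch1} R. E. Caflisch, Commun. Pure Appl. Math. \textbf{33}, 651 (1980).
\bibitem{speck} J. Speck and R. M. Strain, arXiv:1009.5033.
\bibitem{bjy} G.-C. Bae, J. W. Jang and S.-B. Yun, arXiv:2012.14213.
\bibitem{st} D. V. Semikoz and I. I. Tkachev, Phys. Rev. D \textbf{55}, 489 (1997).
\bibitem{gmm} M. P. Gualdani, S. Mischler and C. Mouhot, arXiv:1006.5523.
\bibitem{caflisch2} R. E. Caflisch, Commun. Math. Phys. \textbf{74}, 71 (1980); R. M. Strain and Y. Guo, Arch. Ration. Mech. Anal. \textbf{187}, 287 (2008).
\bibitem{agmon} S. Agmon, \textit{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\bibitem{bender} E. A. Bender, J. London Math. Soc. (2) \textbf{9}, 451 (1975).
\end{thebibliography}
\end{document}
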